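\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\begin{center}
{\large\bf The largest diphoton coupling of a second Higgs doublet:}\\[2mm]
{\large\bf an exact optimisation over vector--like quarks and leptons}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Vector--like fermions can enhance the diphoton decays of the heavy states of a two--Higgs doublet model while leaving that of the 125 GeV boson unchanged. We determine how large the enhancement can be at one loop, for arbitrary representations, family mixing and phases. For a given number of states, mass gap, overall Yukawa strengths and light Higgs amplitude, we derive an optimal upper bound that retains the full form factors. It is saturated by a combination of mass--split and mass--degenerate families. For custodially symmetric doublet--singlet families we obtain a second optimal bound, in terms of the $S$ parameter. As an illustration, the rate once obtained at 750 GeV from six lepton families is reached with four, with a sum of squared Yukawa couplings about thirty times smaller and no fermionic correction to $h\to\gamma\gamma$ or to $T$.
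\end{abstract}

\subsection*{1. How large can the diphoton rate of a heavy doublet be?}

The diphoton excess at 750 GeV seen in the first 13 TeV data is absent from the full Run 2 sample \cite{ATLAS}. It did raise a question that matters for any search for heavy Higgs bosons in this channel. In a two--Higgs doublet model (2HDM), vector--like fermions couple the heavy states $H$ and $A$ to photons only if they also feel electroweak symmetry breaking. They must therefore couple to the light boson $h$, whose diphoton rate agrees with the Standard Model (SM). How much room does this leave?

Angelescu, Djouadi and Moreau \cite{ADM} arranged a cancellation in $h\to\gamma\gamma$ between singly and doubly charged leptons. With six families they found a rate at 750 GeV of 3--4 fb in the type II 2HDM and of 5--6 fb in their supersymmetric version. They left open whether family mixing would do better, and noted that for quarks their cancellation cannot protect $h\gamma\gamma$ and $hgg$ together. Bizot et al.\ \cite{Bizot} and Angelescu and Arcadi \cite{AA} let the fermions couple freely to both doublets and set one Yukawa coupling of $h$ to zero, which protects both vertices in the heavy fermion limit. Other spectra, and their unitarity and stability limits, were examined in Ref.~\cite{others}. All these studies start from a chosen texture. The maximal width of a singlet scalar was studied in Ref.~\cite{Salvio}, but in that case no coupling to $h$ is needed.

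Here we optimise over all textures and all representations. Section 2 fixes the notation and shows what limits the known constructions. The main result, eq.~(\ref{main}), is derived in section 3 together with the spectra that saturate it. Section 4 treats the $S$ parameter and gives numerical examples.

\subsection*{2. The diphoton rate in 2HDMs with vector--like fermions}

We take the alignment limit, in which $h$ and the expectation value $v=246$ GeV belong to one doublet and $\Phi=H,A$ to the other. The new fermions have arbitrary gauge invariant masses and Yukawa couplings and do not mix with SM fermions. We group them into sectors of given colour and electric charge $Q$. In a sector with $n$ Dirac fields,
\begin{equation}
-{\cal L}=\bar\psi_L\,({\cal M}+h\,G_h+H\,G_H+A\,G_A)\,\psi_R+{\rm h.c.},\qquad {\cal M}={\cal M}_0+vG_h ,
\end{equation}
with complex $n\times n$ matrices. Write ${\cal M}=U_L\,{\rm diag}(m_i)\,U_R^\dagger$. As in Ref.~\cite{ADM}, decays into the new fermions are closed: we assume $m_i\ge m$ and $M_h<M_\Phi\le 2m$.

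For $\phi=h,H,A$ the one--loop width is \cite{Review,BF}
\begin{equation}
\Gamma(\phi\to\gamma\gamma)=\frac{G_\mu\alpha^2M_\phi^3}{128\sqrt2\,\pi^3}\Big(|a_\phi+a^{0}_\phi|^2+|\tilde a_\phi+\tilde a^{0}_\phi|^2\Big),
\end{equation}
where the superscript 0 denotes the loops of the plain 2HDM. The new contributions are
\begin{equation}
a_\phi=\sum w\sum_i\frac{v}{m_i}\,{\rm Re}(U_L^\dagger G_\phi U_R)_{ii}\,{\cal A}(\tau_i),\qquad
\tilde a_\phi=\sum w\sum_i\frac{v}{m_i}\,{\rm Im}(U_L^\dagger G_\phi U_R)_{ii}\,\tilde{\cal A}(\tau_i).
\label{amp}
\end{equation}
The first sum runs over sectors, $w=N_cQ^2$, $\tau_i=M_\phi^2/4m_i^2$ and
\begin{equation}
{\cal A}(\tau)=\frac{2}{\tau^2}\big[\tau+(\tau-1)\arcsin^2\!\sqrt\tau\,\big],\qquad
\tilde{\cal A}(\tau)=\frac2\tau\arcsin^2\!\sqrt\tau .
\end{equation}
We measure the amount of new matter and its mean square Yukawa couplings by the basis independent quantities
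\begin{equation}
b=\sum w\,n,\qquad \epsilon_\phi^2=\frac{v^2}{b\,m^2}\sum w\,\Tr G_\phi^\dagger G_\phi .
\end{equation}
Up to a constant, $b$ is the new contribution to the QED beta function.

Let $\lambda_i=m_i/m$ and define, for $|\lambda|\ge1$, the odd functions
\begin{equation}
g(\lambda)=\frac1\lambda\,{\cal A}\Big(\frac{M_h^2}{4m^2\lambda^2}\Big),\qquad
f(\lambda)=\frac1\lambda\,{\cal A}\Big(\frac{M_\Phi^2}{4m^2\lambda^2}\Big)\quad{\rm or}\quad
\frac1\lambda\,\tilde{\cal A}\Big(\frac{M_\Phi^2}{4m^2\lambda^2}\Big).
\end{equation}
The first choice of $f$ goes with $a_\Phi$ and the second with $\tilde a_\Phi$. We write $\hat a_\Phi$ for either amplitude, and $f_1=f(1)$, $g_1=g(1)$. Two properties will be needed on $\lambda\ge1$:
\begin{itemize}
\item[$(i)$] $f$ and $g$ are positive, decreasing and convex;
\item[$(ii)$] $f/g$ and $f'/g'$ are non--increasing.
\end{itemize}
To see this, recall that $\arcsin^2\!\sqrt\tau=\sum_{k\ge1}\alpha_k\tau^k$ with $\alpha_1=1$ and $\alpha_{k+1}/\alpha_k=2k^2/[(k+1)(2k+1)]$. The coefficients of $\tau^{k-1}$ in $\tilde{\cal A}$ and ${\cal A}$ are $2\alpha_k$ and $2\alpha_k(3k+1)/[(k+1)(2k+1)]$. They are positive, which gives $(i)$. Since $M_\Phi>M_h$, the ratio of the coefficients of $\lambda^{1-2k}$ in $f$ and $g$ increases with $k$. A quotient $\sum F_ku^k/\sum G_ku^k$ with positive coefficients and increasing $F_k/G_k$ increases with $u$, because its derivative has the numerator $\sum_{k>l}(k-l)(F_kG_l-F_lG_k)u^{k+l-1}$. Taking $u=\lambda^{-2}$ gives $(ii)$.

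Before optimising, let us see what the known constructions can give. By a family we mean a vector--like doublet with charges $(Q_u,Q_d)$ and two singlets with the same charges. For $N$ families there are two sectors, each with $n=2N$.

In Ref.~\cite{ADM} each sector couples to a single doublet. Then $G_A=\pm i\zeta\,[P,{\cal M}]/v$, where $P$ projects on the fermion doublets and $\zeta=\cot\beta$ or $\tan\beta$. With $P^{L,R}=U_{L,R}^\dagger PU_{L,R}$, a sector contributes $\pm w\zeta\sum_i(P^L_{ii}-P^R_{ii})\tilde{\cal A}(\tau_i)$ to $\tilde a_A$. The $P^L_{ii}$ and the $P^R_{ii}$ are non--negative and each set sums to $N$, while $2\le\tilde{\cal A}\le\pi^2/2$. Hence
\begin{equation}
|\tilde a_A|\le N N_c\,\big(\tfrac12\pi^2-2\big)\big(Q_u^2\cot\beta+Q_d^2\tan\beta\big)
\label{nfc}
\end{equation}
for any Yukawa couplings and any family mixing. For leptons of charges $(-1,-2)$ and $\tan\beta=1$ this is $14.7N$. The largest rates of Ref.~\cite{ADM} come mostly from $A$, with $|\tilde a_A|\gtrsim50$ (see section 4). Three families cannot supply this amplitude in that model.

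In the one--zero texture of Refs.~\cite{Bizot,AA}, each family has ${\cal M}=m\left(\begin{smallmatrix}\mu_1&u\\0&\mu_2\end{smallmatrix}\right)$ with positive entries, and $G_\Phi$ is free. Take identical families and $2m\gg M_\Phi$, so that $f=f_1/\lambda$. The amplitudes are then proportional to $\Tr{\cal M}^{-1}G_\phi$, which vanishes for $h$ and gives $|\hat a_\Phi|\le b\,\epsilon_\Phi\epsilon_h f_1/\mu_1\mu_2$ with $\epsilon_h^2=u^2/2$. From $(\lambda_2-\lambda_1)^2=(\mu_1-\mu_2)^2+u^2$ we have $\mu_1\mu_2=\lambda_1\lambda_2\ge1+u$. The best value for this texture is thus
\begin{equation}
|\hat a_\Phi|=\frac{b\,\epsilon_\Phi\,\epsilon_h\,f_1}{1+\sqrt2\,\epsilon_h}.
\label{onezero}
\end{equation}
We shall see that it is never the maximum.

\subsection*{3. Optimising over vector--like quarks and leptons}

For $t\ge0$ define
\begin{equation}
D(t)=f_1-f(1+t),\qquad E(t)=g_1-g(1+t),\qquad x(t)=t\,E(t).
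\end{equation}
Our result is the following. {\it For any set of vector--like fermions with $a_h<b\,g_1$, in particular for $a_h=0$, the equations
\begin{equation}
\epsilon_h^2=p+\tfrac14(1-p)\,t^2,\qquad a_h/b=p\,g_1-\tfrac14(1-p)\,x(t)
\label{pt}
\end{equation}
have a unique solution with $0\le p<1$ and $t\ge0$, and
\begin{equation}
\boxed{\;|\hat a_\Phi|\le b\,\epsilon_\Phi\sqrt{p\,f_1^2+\tfrac14(1-p)\,D(t)^2}\;}
\label{main}
\end{equation}
Equality is reached by $N$ unmixed, CP--conserving families whenever $Np$ is an integer.}

\paragraph{A sum rule.}
The only input from gauge invariance is the operator $\Theta=(-1)^{2j}$, where $j$ is the weak isospin. Bare masses commute with $\Theta$. Yukawa couplings to a doublet change $j$ by $\frac12$ and anticommute with it. For a real odd function $\varphi$, set
\begin{equation}
{\cal M}_\varphi=U_L\,{\rm diag}\big(\varphi(\lambda_i)\big)U_R^\dagger,\qquad
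[\varphi]=\tfrac12({\cal M}_\varphi-\Theta{\cal M}_\varphi\Theta).
\end{equation}
Then $[\lambda]=vG_h/m$ and $\Tr{\cal M}_\varphi^\dagger G_\phi=\Tr[\varphi]^\dagger G_\phi$. By eq.~(\ref{amp}), $\hat a_\Phi$ is the real or imaginary part of $(v/m)\sum w\,\Tr[f]^\dagger G_\Phi$, and $a_h=\sum w\,{\rm Re}\,\Tr[g]^\dagger[\lambda]$.

The Hermitian matrices $\Theta^\pm=\frac12(U_L^\dagger\Theta U_L\pm U_R^\dagger\Theta U_R)$ satisfy
\begin{equation}
\sum_k\big(|\Theta^+_{ik}|^2+|\Theta^-_{ik}|^2\big)=1,
\label{stoch}
\end{equation}
since $\Theta^2=1$. With $\varphi_i=\varphi(\lambda_i)$,
\begin{equation}
2\,(U_L^\dagger\Theta[\varphi]U_R)_{ik}=\Theta^+_{ik}(\varphi_k-\varphi_i)+\Theta^-_{ik}(\varphi_k+\varphi_i).
\end{equation}
In ${\rm Re}\,\Tr[\varphi]^\dagger[\chi]$, the interference between the two terms is proportional to
\[
\sum_{ik}{\rm Re}(\Theta^{+*}_{ik}\Theta^-_{ik})\,(\varphi_k\chi_k-\varphi_i\chi_i).
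\]
This vanishes, because the first factor is symmetric in $i,k$ and the second is antisymmetric. Therefore
\begin{equation}
\sum w\,{\rm Re}\,\Tr[\varphi]^\dagger[\chi]=\frac b4\,\av{\Delta\varphi\,\Delta\chi},\qquad \Delta\varphi=\varphi(\lambda)-\varphi(\lambda').
\label{sumrule}
\end{equation}
The average is over pairs $(\lambda,\lambda')$ of signed masses. The pair $(\lambda_i,\pm\lambda_k)$ has weight $w|\Theta^\pm_{ik}|^2/b$, and the weights sum to one by eq.~(\ref{stoch}). We identify $(\lambda_i,\pm\lambda_k)$ with $(\lambda_k,\pm\lambda_i)$.\footnote{Representations of this kind underlie the Hilbert--Schmidt estimates for functions of matrices; see Ref.~\cite{ACP} for singular values. Bounding an average through a pointwise inequality, as we do below, is the classical method for moment problems \cite{KS}.} Using the Cauchy--Schwarz inequality for $\hat a_\Phi$, we find
\begin{equation}
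\epsilon_h^2=\tfrac14\av{(\Delta\lambda)^2},\qquad
a_h/b=\tfrac14\av{\Delta\lambda\,\Delta g},\qquad
\hat a_\Phi^2\le\tfrac14\,b^2\epsilon_\Phi^2\,\av{(\Delta f)^2}.
\label{moments}
\end{equation}
The last relation is an equality if $G_\Phi$ is a common real multiple of $[f]$ in all sectors (of $i[f]$ for $\tilde a_\Phi$).

All dependence on representations, angles and phases now resides in one probability distribution. Eqs.~(\ref{pt}) and (\ref{main}) say that the best distribution has weight $p$ at $(1,-1)$ and weight $1-p$ at $(1,1+t)$.

\paragraph{Existence of $p$ and $t$.}
Let $\delta=a_h/b<g_1$. The second equation in (\ref{pt}) gives $p=(4\delta+x)/(4g_1+x)<1$. This is non--negative for $t\ge t_0$, where $t_0=0$ if $\delta\ge0$ and $x(t_0)=-4\delta$ otherwise. The function $e(t)=p+\frac14(1-p)t^2$ tends to infinity with $t$. Its derivative is $(1-p)J/[4(4g_1+x)]$, where
\begin{equation}
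J=2t(4g_1+x)+(4-t^2)x'=8tg_1+4x'+t^2(E-tE')
\end{equation}
is positive for $t>0$ by concavity of $E$. It remains to check that $\epsilon_h^2\ge e(t_0)$.

If $\delta\ge0$, then $e(t_0)=\delta/g_1$. The claim follows from $\Delta\lambda\,\Delta g\le g_1(\Delta\lambda)^2$: the left side is non--positive for equal signs, and for opposite signs $\Delta\lambda\ge2$ and $\Delta g\le2g_1$. Equality, which is the case $t=0$, requires all the weight to lie at $(1,-1)$ or at $\lambda=\lambda'$. Eq.~(\ref{main}) is then immediate.

If $\delta<0$, then $e(t_0)=t_0^2/4$. Convexity of $g$ gives $-\Delta\lambda\,\Delta g\le x(|\Delta\lambda|)$. Also, $x$ is an increasing concave function of $t^2$, since $x'/t=E/t+E'$ decreases. Jensen's inequality gives $x(t_0)=-4\delta\le x(2\epsilon_h)$, as required.

\paragraph{The upper bound.}
We may now take $t>0$. Consider
\begin{equation}
K(\lambda,\lambda')=(\Delta f)^2-\eta\,(\Delta\lambda)^2+\kappa\,\Delta\lambda\,\Delta g,
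\end{equation}
and let $k(u)=K(1,1+u)=D(u)^2-\eta u^2-\kappa\,x(u)$. Fix $\eta$ and $\kappa$ by
\begin{equation}
k'(t)=0,\qquad k(t)=K(1,-1)=4(f_1^2-\eta+\kappa g_1)\equiv K_* .
\end{equation}
These linear equations have determinant $\pm J\ne0$, and they give
\begin{equation}
\eta\,J=2DD'\,(4g_1+x)+x'\,(4f_1^2-D^2)>0 .
\end{equation}
Thus $\eta>0$, while $\kappa$ may have either sign. We show in three steps that $K\le K_*$ for all pairs.

\medskip\noindent
(a) {\it Pairs $(1,1+u)$.} If $\kappa\le0$, the function
\[
\frac{k'(u)}u=2\,\frac Du\,D'-2\eta+|\kappa|\Big(\frac Eu+E'\Big)
\]
decreases, by $(i)$. If $\kappa>0$, use instead
\[
\frac{k'(u)}{DD'}=2-2\eta\,\frac uD\,\frac1{D'}-\kappa\Big(\frac ED\,\frac1{D'}+\frac uD\,\frac{E'}{D'}\Big).
\]
Here $u/D$ and $1/D'$ increase by $(i)$. The ratio $E'/D'$ is non--decreasing by $(ii)$, and so is $E/D$ because $D(0)=E(0)=0$. This function therefore decreases too. In both cases $k'$ is positive below $t$ and negative above it. Hence $k(u)\le K_*$, and in particular $K_*\ge k(0)=0$.

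\medskip\noindent
(b) {\it Pairs $(\lambda,\lambda+d)$ with $\lambda\ge1$.} For $d=0$ we have $K=0$. For $d>0$, convexity gives $|\Delta f|\le D(d)$ and $|\Delta g|\le E(d)$, so that $K\le k(d)$ if $\kappa\le0$. If $\kappa>0$, choose $u\le d$ with $x(u)=d\,|\Delta g|$. Then $E(u)\ge|\Delta g|$. By $(ii)$, $f$ is an increasing convex function of $g$. Its increment over an interval of $g$ of length $|\Delta g|$ is thus at most its increment over the top interval $[g_1-E(u),g_1]$. This means $|\Delta f|\le D(u)$, and so $K\le k(u)\le K_*$.

\medskip\noindent
(c) {\it Pairs of opposite sign.} Put $d=\Delta\lambda\ge2$ and $\Delta g=2g_1z$ with $0<z\le1$. By $(ii)$, $\Delta f\le2f_1z$, so that
\[
K\le4f_1^2z^2-\eta d^2+2\kappa g_1zd .
\]
If $\kappa\le0$, this is at most $4z(f_1^2+\kappa g_1)-4\eta$, which is at most $K_*$ because $f_1^2+\kappa g_1=\eta+K_*/4>0$. If $\kappa>0$, then $K_*=k(t)\le D(t)^2<4f_1^2$ implies $\eta>\kappa g_1$. The right side is then largest at $z=1$ and $d=2$, where it equals $K_*$.

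\medskip
Averaging gives $\av K\le K_*=p\,K(1,-1)+(1-p)K(1,1+t)$. By eqs.~(\ref{pt}) and (\ref{moments}), the terms in $\eta$ and $\kappa$ are the same on both sides. What remains is $\av{(\Delta f)^2}\le4pf_1^2+(1-p)D(t)^2$, which proves eq.~(\ref{main}).

\paragraph{The optimal spectra.}
Consider two kinds of families, each with the same mass matrix in its up and down sectors. In the doublet--singlet basis,
\begin{equation}
{\cal M}_{\rm split}=m\begin{pmatrix}1+\frac t2&\frac t2\\[1mm] \frac t2&1+\frac t2\end{pmatrix},\qquad
{\cal M}_{\rm deg}=m\begin{pmatrix}\sqrt{1-q}&\sqrt q\\[1mm] -\sqrt q&\sqrt{1-q}\end{pmatrix},\quad 0\le q\le1 .
\label{blocks}
\end{equation}
The first has masses $m$ and $(1+t)m$. Since $\Theta$ exchanges its two eigenvectors, all its weight is at $(1,1+t)$. The second is $m$ times a rotation. It has two masses $m$, weight $q$ at $(1,-1)$ and weight $1-q$ at $(1,1)$. One finds
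\begin{equation}
[f]_{\rm split}=-\frac{D(t)}2\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
[f]_{\rm deg}=f_1\sqrt q\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\label{fblocks}
\end{equation}
The matrix $G_H$ is an arbitrary off--diagonal matrix and $G_A=\pm i[P,G_H]$. Either $G_H\propto[f]$ or $G_A\propto i[f]$ can therefore be realised with real Yukawa couplings. Taking $N(1-p)$ split families and $Np$ degenerate ones with $q=1$ gives equality in eq.~(\ref{main}).

If $Np$ is not an integer, the loss is of order $1/N$. For $a_h=0$, take $N_s=\lfloor N(1-p)\rfloor$ split families and $N-N_s$ degenerate ones with $(N-N_s)q=N_sp/(1-p)$. All three averages in eq.~(\ref{moments}) are then multiplied by $\rho=N_s/[N(1-p)]$. Thus $a_h$ still vanishes exactly, $\epsilon_h$ is not increased, and $\hat a_\Phi^2$ is a fraction $\rho>1-1/[N(1-p)]$ of the bound. At fixed $\epsilon_\phi$, this remainder is all that family mixing or larger multiplets could gain.

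Each matrix in eq.~(\ref{blocks}) has been used before on its own \cite{Bizot,others}, and it is well known that mixed fermions can contribute to $h\to\gamma\gamma$ with either sign \cite{CLW}. The new point is that balancing these two types against each other is the global optimum. The cancellation takes place within each charge sector, and $\tilde a_h=0$ because the matrices are real. For quarks, the corrections to $h\gamma\gamma$ and $hgg$ thus vanish together, with the full form factors.

For $2m\gg M_\Phi$ and $a_h=0$, eq.~(\ref{pt}) reduces to $p=t^2/(t+2)^2$ and $\epsilon_h^2=t^2/(t+2)$. The maximum becomes
\begin{equation}
|\hat a_\Phi|_{\max}=\frac{b\,\epsilon_\Phi\,\epsilon_h\,f_1}{\Big(1+\frac12\epsilon_h^2+\epsilon_h\sqrt{2+\frac14\epsilon_h^2}\,\Big)^{1/2}},
\label{let}
\end{equation}
with $f_1=\frac43$ for $a_\Phi$ and $f_1=2$ for $\tilde a_\Phi$. This exceeds the one--zero value (\ref{onezero}) for every $\epsilon_h>0$. The ratio of the squared amplitudes tends to one at weak coupling, and is 1.9 at $\epsilon_h=1$ and 2.3 at $\epsilon_h=2$. At $\epsilon_h=1$ one has $t=2$ and $p=\frac14$, so the optimum consists of three families with masses $(m,3m)$ and one with masses $(m,m)$.

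The derivation used only $w\ge0$. Eq.~(\ref{main}) therefore holds for the gluonic amplitudes as well, and for each sector separately. It also applies to $H\cos\theta+A\sin\theta$, for which $\epsilon_\Phi$ does not depend on $\theta$. For $M_H=M_A$, the same expression thus bounds $(\hat a_H^2+\hat a_A^2)^{1/2}$.

\subsection*{4. The $S$ parameter and numerical examples}

The spectra (\ref{blocks}) have equal up and down mass matrices. This is the custodial limit, in which the fermions do not contribute to $T$ \cite{AA}. They do contribute to the Peskin--Takeuchi parameter $S$ \cite{PT}, and this limits the diphoton amplitude whatever the number of families.

Let $\Sigma_1=2\sum N_c\Tr G_h^\dagger G_h$ and $\Sigma_2=2\sum N_c\Tr G_\Phi^\dagger G_\Phi$ be the sums of the squared Yukawa couplings of the two doublets. {\it For any number of families of a given colour representation, with arbitrary mixing and equal up and down mass matrices,
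\begin{equation}
\hat a_\Phi^2\le\frac\pi4\,C\,\frac{v^2}{m^2}\,(Q_u^4+Q_d^4)\,\Sigma_2\,S,\qquad
C=\max\Big\{12f_1^2,\ \frac{60}{11}f'(1)^2\Big\},
\label{Sbound}
\end{equation}
and the constant cannot be lowered.} Here $S$ is the fermionic contribution, $2m>M_\Phi$, and no condition is put on $a_h$.

To derive this, we use the slope of the vacuum polarisation of a vector current between masses $m_1$ and $m_2$ \cite{PT},
\begin{equation}
\Pi'(0)=-\frac{N_c}{4\pi^2}\int_0^1\!dy\,y(1-y)\Big[2\ln\frac{\Lambda^2}{\mu_y^2}-1+\frac{m_1m_2}{\mu_y^2}\Big],\qquad \mu_y^2=ym_1^2+(1-y)m_2^2 .
\end{equation}
For an axial current $m_2\to-m_2$. In the up and down sectors $T_3=\pm\frac14(1-\Theta)$ and $Y=Y_D\pm\frac14(1+\Theta)$, where $Y_D$ is the doublet hypercharge. The terms in $Y_D$ cancel between the sectors, leaving $S=-16\pi\Pi'_{3Y}=2\pi(\Pi'_{\Theta\Theta}-\Pi'_{11})$, with the last two terms evaluated in one sector. The vector and axial couplings of the $\Theta$ current are $\Theta^+$ and $\Theta^-$. By eq.~(\ref{stoch}), $S$ is therefore an average over the same distribution as before:
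\begin{equation}
S=\frac{NN_c}\pi\av{{\cal S}_\pm},\qquad
{\cal S}_\pm(r)=\int_0^1\!dy\,y(1-y)\Big[2\ln z+1\mp\frac1z\Big],\qquad z=yr+\frac{1-y}r .
\label{Ssum}
\end{equation}
The sign is the relative sign of the pair, and $r\ge1$ is the ratio of its two masses.

Put $c=\frac12(r+1/r)$, $s^2=c^2-1$ and $\omega=4y(1-y)$. Symmetrising under $y\to1-y$ turns the bracket into $\ln(1+\omega s^2)+1\mp c/(1+\omega s^2)$. With $\ln X\ge1-1/X$ we get
\begin{equation}
6\,{\cal S}_\pm\ge2-(1\pm c)\,I,\qquad I=\frac32\int_0^1\frac{\omega\,dy}{1+\omega s^2}.
\end{equation}
Thus ${\cal S}_-\ge\frac13$. For ${\cal S}_+$, Jensen's inequality gives $I\le3/(1+2c^2)$, and $1/(1+\omega s^2)\le1-\omega s^2/c^2$ gives $I\le1-4s^2/5c^2$. Therefore
\begin{equation}
\frac{6\,{\cal S}_+}{c-1}\ge\max\Big\{\frac{4c+1}{1+2c^2},\ \frac{4+8c-c^2}{5c^2}\Big\}\ge\frac{11}{5(2c-1)}\ge\frac{11}{5r}.
\end{equation}
In the middle step, the first entry suffices for $c\ge2$, since $18c^2-10c-16>0$. The second suffices for $c\le2$, since $(c-1)(2+2c-c^2)\ge0$. As $2(c-1)/r=(1-1/r)^2$, we obtain ${\cal S}_+\ge\frac{11}{60}(1-1/r)^2$.

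On the other hand, $(\Delta f)^2\le4f_1^2$ for opposite signs. For equal signs $|\Delta f|\le|f'(1)|(1-1/r)$, as follows term by term from the series of $f$. Hence $(\Delta f)^2\le C{\cal S}_\pm$ for every pair, and in each sector $\Tr[f]^\dagger[f]=\frac N2\av{(\Delta f)^2}\le\pi CS/2N_c$. Finally, the Cauchy--Schwarz inequality gives
\begin{equation}
\hat a_\Phi^2\le\frac{v^2}{2m^2}\,N_c\,(Q_u^4+Q_d^4)\,\Sigma_2\,\Tr[f]^\dagger[f],
\label{cs}
\end{equation}
with equality for $G_\Phi\propto Q^2[f]$ or $iQ^2[f]$. This proves eq.~(\ref{Sbound}). Degenerate families attain the first value of $C$, since ${\cal S}_-(1)=\frac13$. Split families approach the second as $t\to0$, since ${\cal S}_+(1+t)=\frac{11}{60}t^2+{\cal O}(t^3)$.

We now compare with Ref.~\cite{ADM} under its own conditions: leptons of charges $(-1,-2)$, $M_A=750$ GeV, $m=375$ GeV and $\tan\beta=1$. Without new fermions, the rate quoted there is $1.5\times10^{-2}$ fb, of which about 70\% is due to $A$. The top loop gives $\tilde a^0_A\simeq0.27+2.51\,i$, so that
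\begin{equation}
\sigma(gg\to A)\times{\rm BR}(A\to\gamma\gamma)\simeq1.65\times10^{-3}\;|\tilde a_A+\tilde a^0_A|^2\ {\rm fb}.
\end{equation}
We take $N-1$ split families and one degenerate family with $q=(N-1)\,x(t)/4g_1$, which makes $a_h=0$, and we choose $G_A\propto iQ^2[f]$. Eqs.~(\ref{blocks}), (\ref{fblocks}), (\ref{Ssum}) and (\ref{cs}) give
\begin{gather}
\tilde a_A^2=\frac{17v^2}{4m^2}\,\Sigma_2\big[4qf_1^2+(N-1)D^2\big],\qquad
\Sigma_1=\frac{2m^2}{v^2}\big[4q+(N-1)t^2\big],\nonumber\\
\pi S=\tfrac13q+(N-1)\,{\cal S}_+(1+t).
\end{gather}
The inputs are $f_1=\pi^2/2$, $f(2)=\pi^2/9$, $f(\sqrt2)=\pi^2/(4\sqrt2)$, ${\cal S}_+(2)=0.083$ and ${\cal S}_+(\sqrt2)=0.022$. The results are in Table 1. For Ref.~\cite{ADM} we infer the couplings from the masses quoted there, using $\Tr{\cal M}^\dagger{\cal M}=\Tr{\cal M}_0^\dagger{\cal M}_0+v^2\Tr G_h^\dagger G_h$.

\begin{table}[ht]
\begin{center}
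\begin{tabular}{l|ccc|ccc|c|cc}
 & $N$ & $1+t$ & $q$ & $\Sigma_1$ & $\Sigma_2$ & $y_{\max}$ & $S$ & $\tilde a_A$ & rate [fb]\\ \hline
Ref.~\cite{ADM} & 6 & & & $\simeq700$ & $\simeq700$ & $\simeq10$ & & & 3--6\\ \hline
eq.~(\ref{blocks}) & 3 & 2 & 0.251 & 14 & 24 & 2.3 & 0.08 & 49 & 4.0\\
 & 4 & 2 & 0.377 & 21 & 24 & 2.3 & 0.12 & 60 & 5.9\\
 & 6 & $\sqrt2$ & 0.153 & 6.8 & 24 & 1.6 & 0.05 & 54 & 4.8
\end{tabular}
\end{center}
\caption{Diphoton rates at 750 GeV and $\sqrt s=13$ TeV. The first row includes $H$ and $A$. The others include only $A$ and have $a_h=\tilde a_h=T=0$. The largest new Yukawa coupling, in the basis where one doublet carries $v$, is $y_{\max}$.}
\end{table}

The one--loop anomalous dimensions of the doublets receive contributions $\Sigma_{1,2}/16\pi^2$. These fall from more than 4 to about 0.15 or less. Much of this reduction comes from freeing the couplings of the second doublet, as in Refs.~\cite{Bizot,AA}, which evades eq.~(\ref{nfc}). Eq.~(\ref{main}) shows how little is left to gain: in each charge sector, the three examples reach at least the fraction $\rho=(N-1+q)/N=0.75$, $0.84$ and $0.86$ of the largest squared amplitude allowed at their coupling strengths.

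These examples serve only as a comparison, since no such signal is present in the data. They share with Ref.~\cite{ADM} the use of one--loop form factors and of the narrow width approximation at the pair threshold, where both are least reliable. We have not imposed direct searches for the leptons or vacuum stability \cite{AA,others}. Such conditions can only lower the attainable rate, so the upper bounds are unaffected.

\subsection*{5. Conclusions}

We have found the largest one--loop photon and gluon couplings that vector--like fermions heavier than $\frac12M_\Phi$ can give to the heavy states of an aligned 2HDM, at fixed Yukawa strengths and fixed light Higgs amplitude. A sum rule reduces an arbitrary fermion sector to a probability distribution of mass pairs, and the best distribution has only two points. It is realised by split and degenerate doublet--singlet families, whose contributions cancel for $h$ and add for the heavy boson. Family mixing, phases and larger multiplets cannot exceed it.

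For custodially symmetric families the same distribution fixes $S$, which in turn bounds the diphoton amplitude for any number of families. If a heavy diphoton resonance is seen in the future, eqs.~(\ref{main}) and (\ref{Sbound}) will give, without a parameter scan, the minimal Yukawa couplings and the minimal electroweak correction that this type of explanation requires.

\begin{thebibliography}{99}

\bibitem{ATLAS} ATLAS Collaboration, arXiv:2102.13405.

\bibitem{ADM} A. Angelescu, A. Djouadi and G. Moreau, arXiv:1512.04921.

\bibitem{Bizot} N. Bizot, S. Davidson, M. Frigerio and J.-L. Kneur, arXiv:1512.08508.

\bibitem{AA} A. Angelescu and G. Arcadi, arXiv:1611.06186.

\bibitem{others} M. Badziak, arXiv:1512.07497; E. Bertuzzo, P. Machado and M. Taoso, arXiv:1601.07508; S. Gopalakrishna and T. S. Mukherjee, arXiv:1604.05774.

\bibitem{Salvio} A. Salvio, F. Staub, A. Strumia and A. Urbano, arXiv:1602.01460.

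\bibitem{Review} A. Djouadi, Phys. Rept. 457 (2008) 1; Phys. Rept. 459 (2008) 1.

\bibitem{BF} N. Bizot and M. Frigerio, arXiv:1508.01645.

\bibitem{ACP} F. Andersson, M. Carlsson and K.-M. Perfekt, arXiv:1503.05023. For the Birman--Solomyak method in the Hermitian case, see A. Aleksandrov and V. Peller, arXiv:1611.01593.

\bibitem{KS} S. Karlin and W. Studden, {\it Tchebycheff Systems}, Interscience, New York, 1966.

\bibitem{CLW} M. Carena, I. Low and C. Wagner, arXiv:1206.1082.

\bibitem{PT} M. Peskin and T. Takeuchi, Phys. Rev. D46 (1992) 381.

\end{thebibliography}
\end{document}
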